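# A non-degenerate dual algorithm for volatility control: Applications to Uncertain Volatility Models in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathwise duality in the spirit of Davis, Burstein and Rogers degenerates when the volatility is controlled. We remove the degeneracy by letting the control act on the clocks of independent Brownian motions, and obtain an exact duality in continuous time that covers, in particular, uniformly elliptic problems. For an uncertain volatility model with $q$ uncertain parameters and any number of assets, the resulting algorithm turns any hedge into a valid upper confidence bound, accurate to order $\varepsilon$ if the hedge is good, with $\varepsilon^{-2q-O(1)}$ function evaluations. In general no method can do so with fewer than $c\,\varepsilon^{-2q}$.

## 1 Introduction

High-dimensional stochastic control problems are out of reach of grid methods for the Hamilton-Jacobi-Bellman (HJB) equation. They are usually treated by simulation, combined with regression as in Guyon & Henry-Labordère [GH] or with neural networks. Such schemes return a sub-optimal control, hence a lower bound for the value, and an approximate gradient of the value function, which we call a hedge. To know whether the result is accurate one needs an upper bound.

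The dual method of Davis & Burstein [DB], Rogers [R] and Brown, Smith & Sun [BSS] reveals the whole noise to the controller and charges the gains of the hedge as a penalty. For drift control this gives a well-posed deterministic problem on each path, see Diehl, Friz & Gassiat [DFG] and Laurière & Yang [LY]. For volatility control it does not, since a controller who knows a Brownian path can use its infinite variation to move the state arbitrarily fast [DFG, Remark 13]. Allan & Cohen [AC] prevent this by restricting the controls and changing the cost. Henry-Labordère, Litterer & Ren [HLR] discretize the controls and recover the value as the mesh tends to zero. Bank & de Feo [BF] recently proved a duality in continuous time. They point out that its pathwise problem may collapse to maximizing the HJB residual over the whole state space.

Two obstacles therefore remain. The first is instability. Take one asset with volatility in $\{\underline\sigma,\overline\sigma\}$, the payoff $0$, and a hedge that is wrong by a constant $\delta>0$. With mesh $h$, the bound of [HLR] equals
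$$\frac Th\,\mathbb E\max_{\sigma}(-\delta\sigma B_h)=\frac{\delta(\overline\sigma-\underline\sigma)T}{\sqrt{2\pi h}},\tag{1.1}$$
which diverges as $h\to0$. The second is cost. The pathwise problem has exponentially many candidates and is in practice solved approximately [HLR, A1], so the output need not be an upper bound. The a posteriori bounds of [A2] in turn involve solving further stochastic control problems.

We show that both obstacles come from driving all controls by one Brownian motion on one time scale. We instead write the state as a sum of independent Brownian motions, each running on its own clock, and let the control set the speeds of the clocks. Adapted controls produce the same laws as before. An anticipating controller, however, now solves an ordinary deterministic control problem with bounded velocities.

Multiparameter time changes go back to Kurtz [Ku] and, for bandits, Mandelbaum [M]. Min, Maglaras & Moallemi [MMM] used dynamic programs over numbers of pulls in dual bounds for Bayesian bandits. To our knowledge these ideas have not been applied to the duality for controlled diffusions, and the algorithm below is the first for volatility control whose upper bounds are proved valid, and tight for good hedges, at a cost polynomial in the dimension and the accuracy. The number of uncertain parameters has to stay bounded, and we prove that no method can avoid this. As in the works above, the hedge is an input. We do not claim to compute it in polynomial time.

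The paper is organized as follows. In Section 2 we prove that Itô's formula holds simultaneously for all anticipating clocks, and deduce an exact duality whose dual functional is finite and Lipschitz continuous (Theorem 2.6). In Section 3 we treat path-dependent payoffs, and show that in continuous time the restriction to gradient hedges cannot be dropped. In Section 4 we turn to the uncertain volatility model. There the pathwise problem is a longest path problem on a recombining lattice and is solved exactly. We prove dimension-free error bounds, in which the factor $h^{-1/2}$ of (1.1) becomes $\log^2(1/h)$ (Theorem 4.5), and show that the exponent of the cost is optimal up to an additive constant (Theorem 4.7).

## 2 Duality result for European options

### 2.1 Notations

Fix $T>0$, integers $d,K$, vectors $x_0,b_1,\dots,b_K\in\mathbb R^d$ and matrices $\sigma_1,\dots,\sigma_K\in\mathbb R^{d\times d}$. Put $\Sigma_k:=\sigma_k\sigma_k^\intercal$. Let $W^1,\dots,W^K$ be independent $d$-dimensional Brownian motions on their completed canonical space $(\Omega,\mathbb P)$. For $z\in\mathbb R_+^K$ define
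$$b(z):=\sum_k z_kb_k,\qquad \Sigma(z):=\sum_kz_k\Sigma_k,$$
$$M(z):=\sum_k\sigma_kW^k(z_k),\qquad X(z):=x_0+b(z)+M(z),$$
and let $\mathcal F_z$ be generated by $W^k(s)$, $s\le z_k$, $k\le K$.

A *clock* is a Lipschitz function $\theta:[0,T]\to\mathbb R_+^K$ with $\theta_0=0$ and non-decreasing components $\theta^k$. We write $X^\theta_t:=X(\theta_t)$ and $M^\theta_t:=M(\theta_t)$. For a deterministic clock, $M^\theta$ is a Gaussian $(\mathcal F_{\theta_t})$-martingale with bracket $\Sigma(\theta_t)$.

Given $n$, let $t_i:=iT/n$ and let $\Delta_i$ denote the increment over $[t_i,t_{i+1}]$. For a hedge $\varphi:[0,T]\times\mathbb R^d\to\mathbb R^d$ set
$$I_n(\varphi,\theta):=\sum_{i<n}\varphi(t_i,X^\theta_{t_i})\cdot\Delta_iM^\theta .$$
The letters $c,C$ stand for positive constants whose value may vary.

### 2.2 Itô's formula for anticipating clocks

The penalty has to be defined for uncountably many clocks, chosen with knowledge of $W$. We first bound Brownian increments over arbitrary intervals.

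**Lemma 2.1.** *Let $\beta$ be a real Brownian motion and $S>0$. Almost surely there is $C(\omega)<\infty$ such that, for all $N$ and $\ell$, any $N$ non-overlapping intervals $[s_j,s_j']\subset[0,S]$ of length at most $\ell$ satisfy*
$$\sum_j|\beta(s'_j)-\beta(s_j)|^2\le C(\omega)\sqrt{N\ell}.$$

**Proof.** By scaling let $S=1$. Let $O_p$ be the sum, over $0\le i<2^p$, of the fourth power of the oscillation of $\beta$ on the cell $[i2^{-p},(i+2)2^{-p}]$. The variable $2^pO_p$ has constant mean and variance $O(2^{-p})$. By Borel-Cantelli, $O_p\le C(\omega)2^{-p}$ for all $p\ge0$.

An interval with length in $(2^{-p-1},2^{-p}]$ lies in one of these cells, and a cell contains at most four such intervals. Hence
$$\sum_j|\beta(s'_j)-\beta(s_j)|^4\le4\sum_{p:\,2^{-p-1}<\ell}O_p\le C(\omega)\ell .$$
We conclude by the Cauchy-Schwarz inequality. ∎

Quadratic variations over families of curves were studied by Adler & Pyke [AP]. We do not need uniform convergence, but we need one null set for all clocks.

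**Theorem 2.2.** *There is a set $\Omega_0$ of full measure such that for every $\omega\in\Omega_0$ and every clock $\theta$,*
$$Q_n(\theta):=\max_{j\le n}\Big|\sum_{i<j}\Delta_iM^\theta(\Delta_iM^\theta)^\intercal-\Sigma(\theta_{t_j})\Big|\longrightarrow0\quad\text{as }n\to\infty .$$

**Proof.** Let $T=1$. It suffices to treat clocks with $\Lambda$-Lipschitz components, for a fixed integer $\Lambda$. Let $L$ be a large integer, and call $[jL/n,(j+1)L/n]$, $0\le j<\lceil n/L\rceil$, a block. The constants below do not depend on $L$.

*Step 1.* Let $\mathcal S_n$ be the set of clocks that are linear on each block and whose increments over blocks have coordinates in $\frac1{Ln}\{0,1,\dots,\Lambda L^2\}$. Then
$$|\mathcal S_n|\le(\Lambda L^2+1)^{K\lceil n/L\rceil}.$$
For $\vartheta\in\mathcal S_n$ the vectors $\Delta_iM^\vartheta$ are independent and Gaussian, with covariance $O(1/n)$. Bernstein's inequality gives
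$$\mathbb P\big[Q_n(\vartheta)>L^{-1/4}\big]\le Cn\,e^{-cnL^{-1/2}}.$$
For large $L$ we have $K\log(\Lambda L^2+1)/L<cL^{-1/2}/2$. By Borel-Cantelli, almost surely,
$$\limsup_n\max_{\vartheta\in\mathcal S_n}Q_n(\vartheta)\le L^{-1/4}\quad\text{for all large }L.\tag{2.1}$$
Fix $\omega$ for which (2.1) holds and Lemma 2.1 holds for every coordinate of $W$, with $S=\Lambda$.

*Step 2.* Take any $\theta$, extended as a constant after time $1$. Let $\bar\theta$ be its linear interpolation at the ends of the blocks. Rounding the values at these nodes down to multiples of $1/(Ln)$ gives a clock $\vartheta\in\mathcal S_n$. The derivative of $\bar\theta$ is the block average of $\dot\theta$, which converges to $\dot\theta$ in $L^1$. Hence
$$\sum_{i\le n}|\theta_{t_i}-\bar\theta_{t_i}|\le L\int|\dot\theta-\dot{\bar\theta}|\,dt\longrightarrow0 .$$
Put $\ell:=2/(Ln)$. Call $i$ good if $|\theta^k-\vartheta^k|\le\ell$ at $t_i$ and at $t_{i+1}$ for all $k$. By the last display, all but $o(n)$ indices are good.

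Fix $k$ and a coordinate $\beta$ of $W^k$, and put $D_i:=\Delta_i(\beta\circ\theta^k)-\Delta_i(\beta\circ\vartheta^k)$. We split $\sum_iD_i^2$ into three parts.

- The indices that are not good contribute $o(1)$, by Lemma 2.1 applied to each of the two clocks.
- If $i$ is good and $\Delta_i\theta^k\le2\ell$, then $\Delta_i\vartheta^k\le4\ell$. In the same way, these indices contribute at most $C\sqrt{n\ell}$.
- For the remaining indices, the points $\theta^k_{t_i}$ are more than $2\ell$ apart. So the intervals between $\theta^k_{t_i}$ and $\vartheta^k_{t_i}$ do not overlap, and they have length at most $\ell$. The same holds with $t_{i+1}$ in place of $t_i$. Since $D_i$ is a signed sum of the increments of $\beta$ over these two intervals, the contribution is again at most $C\sqrt{n\ell}$.

Thus $\limsup_n\sum_i|\Delta_iM^\theta-\Delta_iM^\vartheta|^2\le CL^{-1/2}$. By Lemma 2.1, both $\sum_i|\Delta_iM^\theta|^2$ and $\sum_i|\Delta_iM^\vartheta|^2$ are at most $C$. Also $\vartheta\to\theta$ uniformly. The Cauchy-Schwarz inequality and (2.1) give $\limsup_nQ_n(\theta)\le CL^{-1/4}$. Now let $L\to\infty$. ∎

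### 2.3 The Markovian case

Let $A$ be a compact metric space, $B$ a Brownian motion, and $\mathcal A$ the set of progressively measurable $A$-valued processes. We consider
$$u_0=\sup_{\alpha\in\mathcal A}\mathbb E\Big[\int_0^TR_tf(t,\alpha_t,Y^\alpha_t)\,dt+R_T\,g(Y^\alpha_T)\Big],\tag{2.2}$$
where $R_t:=\exp(-\int_0^tr(s,\alpha_s,Y^\alpha_s)\,ds)$ and
$$dY^\alpha_t=\mu(t,\alpha_t,Y^\alpha_t)\,dt+\sigma(t,\alpha_t,Y^\alpha_t)\,dB_t,\qquad Y^\alpha_0=x_0 .$$
We denote the value function by $u(t,x)$.

**Assumption 2.3.**

- The functions $\mu,\sigma,f,r,g$ are bounded and uniformly continuous, and $\mu,\sigma$ are uniformly Lipschitz in $x$.
- There is a bounded Borel function $\lambda:[0,T]\times A\times\mathbb R^d\to\mathbb R_+^K$ such that $\mu=b(\lambda)$ and $\sigma\sigma^\intercal=\Sigma(\lambda)$.

**Remark 2.4.** We are free to choose $K$, $b_k$ and $\sigma_k$. The second condition does not restrict the drift, since we may add clocks with $\sigma_k=0$ and $b_k=\pm e_j$. It holds for every uniformly elliptic problem. Indeed, a compact set of positive definite matrices is covered by finitely many small cubes inside the positive definite cone, and their vertices serve as the $\Sigma_k$ (compare Motzkin & Wasow [MW]). It also holds for degenerate covariances that are diagonal or diagonally dominant, and so always when $d=1$. It excludes, for example, a rank one covariance whose direction ranges over a continuum.

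For $a\in A$ write
$$\mathcal G^aw:=\partial_tw+\mu\cdot\partial_xw+\tfrac12\mathrm{Tr}(\sigma\sigma^\intercal\partial^2_{xx}w)-rw+f,$$
with coefficients evaluated at $(t,a,x)$. The following lemma is Krylov's method of shaking the coefficients [Kr]. We recall the argument.

**Lemma 2.5.** *For every $\eta>0$ there is $w\in C_b^\infty([0,T]\times\mathbb R^d)$ such that $\mathcal G^aw\le0$ for all $a$, $w(T,\cdot)\ge g$ and $w\le u+\eta$.*

**Proof.** Extend the coefficients as constants in time outside $[0,T]$. Let $u^\varepsilon$ be the value function on $[-1,T]\times\mathbb R^d$ of the problem in which the controller also chooses $s\in[0,\varepsilon]$ and $|y|\le\varepsilon$, and $\mu,\sigma,f,r$ are evaluated at $(t+s,a,x+y)$. By the standard stability estimates for SDEs, $u^\varepsilon$ and $u$ are bounded and uniformly continuous, and $u^\varepsilon\to u$ uniformly. These estimates depend on $g$ only through its bound and its modulus of continuity.

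Fix $(a,s,y)$ and put $\tilde u(t,x):=u^\varepsilon(t-s,x-y)$. The dynamic programming principle gives, for $0\le t\le t'\le T$,
$$\tilde u(t,x)\ge\mathbb E\Big[\int_t^{t'}R_\tau f(\tau,a,Y_\tau)\,d\tau+R_{t'}\tilde u(t',Y_{t'})\Big].$$
Here $Y$ and $R$ are the original processes, started at $(t,x)$ with constant control $a$. The inequality is preserved when we average $\tilde u$ against a smooth density in $(s,y)$. The average $\tilde w$ is smooth, so letting $t'\downarrow t$ gives $\mathcal G^a\tilde w\le0$. Finally take $w:=\tilde w+\|\tilde w-u\|_\infty e^{\|r\|_\infty(T-t)}$, with $\varepsilon$ small. ∎

We now define the dual problem. For $\omega\in\Omega_0$, let $\mathcal D(\omega)$ be the set of pairs $(a,\theta)$, where $a:[0,T]\to A$ is any Borel function and $\theta$ is a clock solving the ordinary differential equation
$$\dot\theta_t=\lambda\big(t,a_t,X(\theta_t)\big)\quad\text{for a.e. }t.\tag{2.3}$$
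Uniqueness for (2.3) is not needed. Let $\mathcal U$ be the space of $w\in C^{1,2}([0,T]\times\mathbb R^d)$ with
$$\|w\|_{\mathcal U}:=\sup_{t,x}e^{-|x|}\big(|w|+|\partial_tw|+|\partial_xw|+|\partial^2_{xx}w|\big)<\infty .$$
With $R$ now computed along $(a,X^\theta)$, set
$$\Phi^{a,\theta,w}:=R_T\,g(X^\theta_T)+\int_0^TR_tf(t,a_t,X^\theta_t)\,dt-\int_0^TR_t\,\partial_xw(t,X^\theta_t)\cdot dM^\theta_t .$$
The last integral is the limit of its left-point Riemann sums along the partitions $\{iT/n\}$.

This limit exists by Föllmer's theorem [F], which states the following. Suppose a continuous path $x$ has a continuous quadratic variation along partitions with vanishing mesh, $y$ is continuous with bounded variation, and $F\in C^{1,2}$. Then the Riemann sums of $\int\partial_xF(y,x)\cdot dx$ converge, and Itô's formula holds for $F(y,x)$. By Theorem 2.2 we may take $x=X^\theta$ and $y=(t,R_t)$. For all $\omega\in\Omega_0$, $(a,\theta)\in\mathcal D(\omega)$ and $w\in\mathcal U$ we obtain
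$$\Phi^{a,\theta,w}=w(0,x_0)+R_T\big(g-w(T,\cdot)\big)(X^\theta_T)+\int_0^TR_t\,\mathcal G^{a_t}w(t,X^\theta_t)\,dt .\tag{2.4}$$
Define
$$V(w):=\sup_{(a,\theta)\in\mathcal D(\omega)}\Phi^{a,\theta,w},\qquad v(w):=\mathbb E[V(w)].$$
The constraint (2.3) and the right side of (2.4) are Borel in $(\omega,a,\theta)$, which ranges over a Polish space. Hence $V(w)$ is measurable for the completed $\sigma$-field.

**Theorem 2.6.** *Suppose Assumption 2.3 holds. Then*
$$u_0=\inf_{w\in\mathcal U}v(w).$$
*The functional $v$ is finite and convex, and $|v(w)-v(\tilde w)|\le C\|w-\tilde w\|_{\mathcal U}$. If $u\in\mathcal U$, then $V(u)=u_0$ almost surely.*

**Proof.** We first show that $u_0\le v(w)$. We use two classical results on continuous local martingales starting at $0$, each valid on an extension of the probability space [IW, Section II.7].

1. If $d\langle N\rangle_t=\Psi_t\Psi_t^\intercal dt$ for a predictable, possibly rectangular, matrix $\Psi$, then $N=\int\Psi\,d\tilde B$ for a Brownian motion $\tilde B$.
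2. (Knight) If $N^1,\dots,N^p$ are real and pairwise orthogonal, then $N^j=\beta^j(\langle N^j\rangle)$ for independent Brownian motions $\beta^j$.

Fix $\alpha\in\mathcal A$. Put $\lambda_t:=\lambda(t,\alpha_t,Y^\alpha_t)$ and $\theta_t:=\int_0^t\lambda_s\,ds$. Since $\sigma\sigma^\intercal=\Sigma(\lambda)$, the first result gives
$$\int_0^\cdot\sigma\,dB=\sum_k\sigma_kN^k,\qquad N^k:=\int_0^\cdot\sqrt{\lambda^k_t}\,d\tilde B^k_t,$$
with independent $d$-dimensional Brownian motions $\tilde B^k$. The $dK$ coordinates of the $N^k$ are pairwise orthogonal, and those of $N^k$ have bracket $\theta^k$. By the second result, $N^k_t=W^k(\theta^k_t)$ for a process $W$ with law $\mathbb P$. Therefore
$$Y^\alpha=X^\theta\quad\text{and}\quad(\alpha,\theta)\in\mathcal D(W)\quad\text{almost surely}.\tag{2.5}$$
In particular $\mathcal D$ is almost surely non-empty. By the classical Itô formula for $Y^\alpha$, the expectation of the right side of (2.4) is the reward of $\alpha$ in (2.2). This reward is therefore at most $\mathbb E[V(w)]$, a number that depends only on the law of $W$. Hence $u_0\le v(w)$.

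Conversely, for $w$ as in Lemma 2.5, identity (2.4) gives $V(w)\le w(0,x_0)\le u_0+\eta$. This proves the duality.

Next, every anticipating path satisfies
$$|X^\theta_t|\le\Xi:=\max\big\{|X(z)|:z\in[0,T\|\lambda\|_\infty]^K\big\},$$
and $\Xi$ has Gaussian tails. By (2.4), $|V(0)|\le C$ and $|V(w)-V(\tilde w)|\le Ce^{\Xi}\|w-\tilde w\|_{\mathcal U}$. So $v$ is finite and Lipschitz. It is convex because $\Phi$ is affine in $w$.

Finally, if $u\in\mathcal U$, then $\mathcal G^au\le0$ and $u(T,\cdot)=g$, so $V(u)\le u_0$. As $\mathbb E[V(u)]\ge u_0$, equality holds almost surely. ∎

**Remark 2.7.** By (2.3) and (2.4), the inner problem is a classical deterministic control problem, with state $\theta\in\mathbb R^K_+$, bounded velocities and continuous rewards. In the example (1.1), our bound is at most $\delta\,\mathbb E\max_{s\le\overline\sigma^2T}(-W(s))=\delta\overline\sigma\sqrt{2T/\pi}$.

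## 3 Some extensions

### 3.1 The non-Markovian case

Let $f=r=0$ and consider $u_0=\sup_{\alpha}\mathbb E[g(Y^\alpha)]$, where $g$ depends on the whole path. For $J\in\mathbb N$ put $s_j:=jT/J$, and for a path $x$ put $\pi_j(x):=(x_{s_0},\dots,x_{s_j})$. Let $\mathcal U'$ be the set of hedges of the form
$$\varphi_t(x)=\partial_xw_j(\pi_j(x);t,x_t),\qquad t\in[s_j,s_{j+1}),$$
where $J$ is arbitrary, $w_j$ is Borel and $\sup_\pi\|w_j(\pi;\cdot)\|_{\mathcal U}<\infty$. Their pathwise integrals exist by Theorem 2.2 and Föllmer's theorem on each $[s_j,s_{j+1}]$.

**Theorem 3.1.** *Let $\mu,\sigma$ satisfy Assumption 2.3, and let $g$ be bounded and uniformly continuous on $C([0,T],\mathbb R^d)$. Then*
$$u_0=\inf_{\varphi\in\mathcal U'}\mathbb E\Big[\sup_{(a,\theta)\in\mathcal D}\Big\{g(X^\theta)-\int_0^T\varphi_t(X^\theta)\cdot dM^\theta_t\Big\}\Big].$$

**Proof.** The inequality $\le$ follows from (2.5) as before. For the converse we freeze the path, as in [HLR, Section 3.1]. Let $G_J(\pi)$ be the value of $g$ at the linear interpolation of $\pi$. For fixed $\omega$, all the paths $X^\theta$ with $(a,\theta)\in\mathcal D(\omega)$ share one modulus of continuity. By dominated convergence,
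$$\rho_J:=\mathbb E\sup_{(a,\theta)\in\mathcal D}\big|g(X^\theta)-G_J(\pi_J(X^\theta))\big|\longrightarrow0 .$$

Going backwards in $j$, let $u_j(\pi;\cdot)$ be the Markovian value function on $[s_j,s_{j+1}]$ with terminal payoff $G_{j+1}(\pi,\cdot)$. Put $G_j(\pi):=u_j(\pi;s_j,y)$, where $y$ is the last entry of $\pi$. Each $G_j$ is bounded and uniformly continuous. By dynamic programming, $G_0(x_0)$ is the value for the payoff $G_J\circ\pi_J$. So $G_0(x_0)\le u_0+\rho_J$ by (2.5).

Apply the construction of Lemma 2.5 with the same $\varepsilon$ for all $\pi$. It gives supersolutions $w_j(\pi;\cdot)\le u_j(\pi;\cdot)+\eta$ that are continuous in $\pi$ and have uniformly bounded derivatives. For the corresponding $\varphi$ and every $(a,\theta)\in\mathcal D$, identity (2.4) on $[s_j,s_{j+1}]$ yields
$$G_{j+1}(\pi_{j+1}(X^\theta))-\int_{s_j}^{s_{j+1}}\varphi_t(X^\theta)\cdot dM^\theta_t\le G_j(\pi_j(X^\theta))+\eta .$$
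Summing over $j$, the dual bound of $\varphi$ is at most $u_0+2\rho_J+J\eta$. Let $\eta\to0$ and then $J\to\infty$. ∎

### 3.2 Hedges that are not gradients

The hedges in [HLR] need not be gradients, and one may ask whether Theorem 2.6 gives finite bounds for all smooth hedges. The answer is no, already for two covariance scenarios.

Let $K=2$. Let $\Theta$ be the countable set of piecewise linear clocks with rational nodes and slopes such that $\dot\theta^1+\dot\theta^2=1$. For $\varphi\in C^2_b([0,T]\times\mathbb R^d,\mathbb R^d)$, the Itô integrals $I(\theta):=\int_0^T\varphi(t,X^\theta_t)\cdot dM^\theta_t$, $\theta\in\Theta$, are all defined off one null set. For a matrix $D$ put
$$\kappa(D):=\sigma_1^\intercal(D-D^\intercal)\sigma_2 .$$

**Theorem 3.2.** *If $\kappa(\partial_x\varphi(0,x_0))\ne0$, then almost surely $\sup_\Theta I=+\infty$ and $\inf_\Theta I=-\infty$.*

The proof is a multiscale construction in the spirit of the lower bounds for grid matching, see Leighton & Shor [LS].

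**Proof.** Replacing $\varphi$ by $-\varphi$, it suffices to treat the supremum. By the slope of a clock we mean $\dot\theta^1$.

*Step 1.* Let $p\in[\delta,1-\delta]$. Let $\gamma^\pm$ be the clocks on $[0,1]$ with slope $p\pm\delta$ on the first half and $p\mp\delta$ on the second. They enclose a parallelogram $\Pi\subset\mathbb R^2_+$ of area $\delta/2$. Consider
$$\xi(D):=\int_0^1DM^{\gamma^+}\cdot dM^{\gamma^+}-\int_0^1DM^{\gamma^-}\cdot dM^{\gamma^-}.$$
The terms involving only one of $W^1,W^2$ cancel, because $\gamma^+_1=\gamma^-_1$. The mixed terms are double Wiener integrals over the regions below and above each curve, with kernels $\sigma_1^\intercal D\sigma_2$ and $\sigma_1^\intercal D^\intercal\sigma_2$ respectively. Hence
$$\xi(D)=-\iint_\Pi dW^1(z_1)^\intercal\kappa(D)\,dW^2(z_2),\qquad \mathbb E\,\xi(D)^2=\tfrac\delta2|\kappa(D)|^2 .$$
The $L^1$ and $L^2$ norms are equivalent on the second Wiener chaos. So $\mathbb E|\xi(D)|\ge c_0\sqrt\delta\,|\kappa(D)|$, with $c_0$ universal.

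*Step 2.* Let $\delta$ be rational, and let $\theta\in\Theta$ have constant slope $p\in[\delta,1-\delta]$ on an interval $J$ with rational ends. Cut $J$ into $n$ intervals $[s_i,s_{i+1}]$ of length $\ell$. On each of them we may replace $\theta$ by a rescaled copy of $\gamma^+$ or $\gamma^-$, leaving all the values $\theta_{s_i}$ unchanged. Let $I_i^0$ and $I_i^\pm$ be the integrals over $[s_i,s_{i+1}]$ before and after the replacement.

The variables $I_i^\pm-I_i^0$ are martingale differences for $(\mathcal F_{\theta_{s_i}})$, with $L^2$ norm $O(\ell)$. So $\sum_i(I_i^\pm-I_i^0)\to0$ in $L^2$. By Taylor's formula and Brownian scaling,
$$\big\|I_i^+-I_i^--\ell\,\xi_i(D_i)\big\|_{L^2}\le C\ell^{3/2},\qquad D_i:=\partial_x\varphi(s_i,X^\theta_{s_i}),$$
where $\xi_i$ is an $\mathcal F_{\theta_{s_{i+1}}}$-measurable copy of $\xi$, independent of $\mathcal F_{\theta_{s_i}}$. The sum $\sum_i\ell|\xi_i(D_i)|$ differs from its compensator by $o(1)$ in $L^2$. By Step 1, the compensator is at least $c_0\sqrt\delta\sum_i\ell|\kappa(D_i)|$. Since $2\max(x,y)=x+y+|x-y|$, we get almost surely
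$$\limsup_n\sum_i\big(\max(I_i^+,I_i^-)-I_i^0\big)\ge\frac{c_0\sqrt\delta}2\int_J\big|\kappa(\partial_x\varphi(t,X^\theta_t))\big|\,dt .\tag{3.1}$$
There are countably many triples $(\theta,J,\delta)$. Fix $\omega$ for which (3.1) holds for all of them.

*Step 3.* By continuity there are $\kappa_0>0$ and a rational $t_0>0$ such that the integrand in (3.1) is at least $\kappa_0$ for all $t\le t_0$ and all $\theta\in\Theta$. So on any interval $J\subset[0,t_0]$ as in Step 2, some replacement increases $I$ by at least $c_1\sqrt\delta\,|J|$, where $c_1:=c_0\kappa_0/4$. The same replacement decreases
$$H(\theta):=\int_0^{t_0}\dot\theta^1_t(1-\dot\theta^1_t)\,dt$$
by exactly $\delta^2|J|$. It therefore does not decrease $I+c_1\delta^{-3/2}H$.

Take $\delta=1/(2N)$ and start from the clock $\hat\theta$ of slope $1/2$. In each round, make such a replacement on every interval of linearity in $[0,t_0]$ whose slope is not $0$ or $1$. The slopes stay in $\delta\mathbb Z\cap[0,1]$. These intervals have total length at least $4H$, so each round multiplies $H$ by at most $1-4\delta^2$. Hence $H\to0$, and
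$$\sup_\Theta I\ge I(\hat\theta)+c_1\delta^{-3/2}t_0/4 .$$
Let $N\to\infty$. ∎

On a time grid this divergence is at most polylogarithmic (Lemma 4.4). The algorithm of the next section can therefore accept arbitrary hedges.

## 4 Uncertain volatility model

### 4.1 Upper bounds in high dimension

We consider a multi-asset version of the model of Avellaneda, Levy & Parás [ALP] and Lyons [L]. Let $T=1$ and $A\subset\{0,1\}^K$. The *number of uncertain parameters* is the dimension $q\ge1$ of the affine hull of $A$. For progressively measurable $\alpha$ with values in $\mathrm{conv}A$, let
$$dY^\alpha_t=b(\alpha_t)\,dt+\Sigma(\alpha_t)^{1/2}dB_t,\qquad Y_0^\alpha=x_0,$$
$$u(t,x):=\sup_\alpha\mathbb E\big[g(x+Y^\alpha_{1-t}-x_0)\big]\quad(t\le1),\qquad u_0:=u(0,x_0).$$
With $b_k=-\frac12\mathrm{diag}\,\Sigma_k$, the process $Y$ is the vector of log-prices. Two cases are typical.

- $A=\{e_1,\dots,e_{q+1}\}$. The covariance moves in the convex hull of $q+1$ arbitrary matrices. An uncertain common correlation, or an uncertain common volatility level, corresponds to $q=1$.
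- $A=\{1\}\times\{0,1\}^q$. There are $q$ factors or sectors, each with its own volatility band.

**Assumption 4.1.** The payoff $g$ is $1$-Lipschitz, and $|b(a)|\le1$ and $\mathrm{Tr}\,\Sigma(a)\le1$ for all $a\in A$.

**Remark 4.2.** This is only a normalization. If $g$ is $L$-Lipschitz and $|b(a)|,\sqrt{\mathrm{Tr}\,\Sigma(a)}\le\rho$, rescaling replaces the accuracy $\varepsilon$ below by $\varepsilon/(L\rho)$. For $d$ assets with bounded volatilities, $\rho=O(\sqrt d)$. We assume neither ellipticity nor smoothness, and the uncertainty need not be small. **In this subsection $C$ depends only on $q$.**

Two elementary bounds will be used throughout. First,
$$\mathbb E|Y^\alpha_t-Y^\alpha_s|\le2\sqrt{|t-s|}\quad\text{for }|t-s|\le1.\tag{4.1}$$
Second, the $i$-fold sum $A_i:=A+\dots+A\subset\{0,\dots,i\}^K$ lies in an affine space of dimension $q$, on which some $q$ coordinates determine the others. Thus
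$$|A_i|\le(i+1)^q.\tag{4.2}$$

#### Discretization

For $z\in\mathbb R^K_+$ let $P_z\phi(x):=\mathbb E\,\phi(x+b(z)+M(z))$, so that $P_zP_{z'}=P_{z+z'}$. Let $h=1/n$ and define
$$U_n:=g,\qquad U_i:=\max_{a\in A}P_{ha}U_{i+1},\qquad u_0^h:=U_0(x_0).$$
Each $U_i$ is $1$-Lipschitz. These functions appear only in the proofs.

**Lemma 4.3.** *If $|A|h\le1$, then $u_0\le u_0^h+4\sqrt{|A|h}$.*

**Proof.** Write a control as $\alpha_t=\sum_{a\in A}p^a_ta$, with a progressively measurable probability vector $p_t$. Put
$$\tau^a_t:=\int_0^tp^a_s\,ds,\qquad k^a_t:=\lfloor\tau^a_t/h\rfloor+1,\qquad i_t:=\sum_ak^a_t,\qquad z_t:=\sum_a(hk^a_t-\tau^a_t)\,a .$$
For $t\le t_*:=1-|A|h$ we have $i_t\le n$. So we may define $Z_t:=(P_{z_t}U_{i_t})(Y^\alpha_t)$.

Between the jumps of $i_t$ we have $\dot z_t=-\alpha_t$. If $\phi$ is smooth with bounded derivatives, then
$$\partial_{z_k}P_z\phi=b_k\cdot\partial_xP_z\phi+\tfrac12\mathrm{Tr}(\Sigma_k\partial^2_{xx}P_z\phi).$$
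By Itô's formula, $(P_{z_t}\phi)(Y^\alpha_t)$ is a martingale between these jumps. The same holds for Lipschitz $\phi$, by uniform approximation. When some $k^a$ jumps, $P_zU_i$ is replaced by $P_zP_{ha}U_{i+1}\le P_zU_i$. For the same reason $Z_0\le u_0^h$. Hence $Z$ is a supermartingale, and $\mathbb E Z_{t_*}\le u^h_0$.

For any $a\in A$ we have $U_i\ge P_{(n-i)ha}\,g$. So $Z_{t_*}\ge(P_zg)(Y^\alpha_{t_*})$, where
$$z=z_{t_*}+(n-i_{t_*})ha\in(1-t_*)\,\mathrm{conv}A .$$
By (4.1), $P_zg\ge g-2\sqrt{|A|h}$ and $\mathbb E g(Y^\alpha_1)\le\mathbb E g(Y^\alpha_{t_*})+2\sqrt{|A|h}$. The claim follows. ∎

#### The pathwise problem

Let $\mathcal D_h$ be the set of clocks whose derivative is constant on each $[ih,(i+1)h)$, with value in $A$. The hedge is rebalanced $m$ times per step, at the multiples of $\Delta:=h/m$. Define
$$V^h(\varphi):=\max_{\theta\in\mathcal D_h}\big\{g(X^\theta_1)-I_{nm}(\varphi,\theta)\big\}.$$
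The set $\mathcal D_h$ has $|A|^n$ elements, but the state depends only on the current reading of the clock. So the paths recombine.

Call $e=(i,z,a)$ an edge if $0\le i<n$, $z\in hA_i$ and $a\in A$. By (4.2), the number of edges is $N\le2^qn^{q+1}$. Give $e$ the weight
$$c_\varphi(e):=\sum_{j<m}\varphi\big(ih+j\Delta,X(z+j\Delta a)\big)\cdot\big(M(z+(j+1)\Delta a)-M(z+j\Delta a)\big).$$
Then $V^h(\varphi)=F_0(0)$, where
$$F_n(z):=g(X(z)),\qquad F_i(z):=\max_{a\in A}\big\{F_{i+1}(z+ha)-c_\varphi(i,z,a)\big\}.\tag{4.3}$$

We measure errors in the hedge in two ways. The first is the norm
$$\|\psi\|_{\rm Lip}:=\sup|\psi|+\sup_{(t,x)\ne(s,y)}\frac{|\psi(t,x)-\psi(s,y)|}{|t-s|^{1/2}+|x-y|}.$$
The second is the norm of $L^2(\nu)$, where $\nu$ is the law of $(ih+j\Delta,X(z+j\Delta a))$ for a uniformly chosen edge and a uniformly chosen $j<m$. This is an explicit mixture of Gaussian laws, and it does not depend on $g$.

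**Lemma 4.4.** *For every Borel $\psi:[0,1]\times\mathbb R^d\to\mathbb R^d$,*
$$\mathbb E\max_{\theta\in\mathcal D_h}|I_{nm}(\psi,\theta)|\le\min\Big\{C\log^2(2nm)\,\|\psi\|_{\rm Lip},\ \sqrt N\,\|\psi\|_{L^2(\nu)}\Big\}.$$

**Proof.** Each weight is a sum of martingale differences, so $\sum_e\mathbb E\,c_\psi(e)^2\le Nh\|\psi\|^2_{L^2(\nu)}$. A clock uses $n$ edges, so $|I_{nm}(\psi,\theta)|^2\le n\sum_ec_\psi(e)^2$. This gives the second bound.

For the first, let $H$ be the maximum of $|M^\theta_t-M^\theta_s|/\sqrt{t-s}$ over $\theta\in\mathcal D_h$ and multiples $s<t$ of $\Delta$. As $\theta_{j\Delta}\in\Delta A_j$, this maximum involves at most $(nm+1)^{2q+2}$ different vectors. Each is a centred Gaussian vector $G$ whose covariance has trace at most $1$, so $\mathbb E e^{|G|^2/4}\le\sqrt2$. Hence $\mathbb EH^2\le C\log(2nm)$. For the same $\theta,s,t$,
$$|\psi(t,X^\theta_t)-\psi(s,X^\theta_s)|\le\|\psi\|_{\rm Lip}(2+H)\sqrt{t-s}.$$

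We now remove points one at a time, as in Young [Y]. A partition of $[0,1]$ with $k\ge1$ interior points has a point $t$ whose neighbours satisfy $t_+-t_-\le2/k$. Removing $t$ changes the Riemann sum by
$$\big|(\psi(t,X^\theta_t)-\psi(t_-,X^\theta_{t_-}))\cdot(M^\theta_{t_+}-M^\theta_t)\big|\le\|\psi\|_{\rm Lip}(2+H)H/k .$$
The sum for the trivial partition is at most $\|\psi\|_{\rm Lip}H$ in absolute value. Summing over $k<nm$ and taking expectations gives the first bound. ∎

#### The algorithm

The inputs are $\varepsilon,\delta\in(0,\frac12]$ and a Borel hedge $\varphi$ with $|\varphi|\le1$. Any other hedge is first projected onto the unit ball.

1. Set $n=\lceil16|A|\varepsilon^{-2}\rceil$, $m=\lceil\varepsilon^{-5}\rceil$ and $S=\lceil8\varepsilon^{-2}\log(1/\delta)\rceil$.
2. Simulate $W^1,\dots,W^K$ at the multiples of $\Delta$ in $[0,1]$.
3. Compute $V^h(\varphi)$ by the recursion (4.3).
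4. Perform steps 2 and 3 independently $S$ times. Return $u_0^{\rm dual}:=$ the average plus $2\varepsilon$.

#### Error bounds

The value function need not be differentiable, so we compare $\varphi$ with the gradient of a mollification. Fix a smooth probability density $\zeta$ with compact support in $(0,1)$, and let $G$ be a standard Gaussian vector in $\mathbb R^d$. Put
$$\bar\Sigma:=\frac12\Big(\frac{\mathrm{Id}}d+\frac1{|A|}\sum_{a\in A}\Sigma(a)\Big),$$
$$u^{(\varepsilon)}(t,x):=\int\zeta(s)\,\mathbb E\,u(t-\varepsilon^2s,\,x+\varepsilon\bar\Sigma^{1/2}G)\,ds,\qquad\varphi^\varepsilon:=\partial_xu^{(\varepsilon)}.$$
Since $u$ is $1$-Lipschitz in $x$, we have $|\varphi^\varepsilon|\le1$.

**Theorem 4.5.** *Suppose Assumption 4.1 holds. In every dimension $d$, and for every Borel $\varphi$ with $|\varphi|\le1$:*

*(i) The bound is valid: $\mathbb P[u_0^{\rm dual}\ge u_0]\ge1-\delta$.*

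*(ii) It is tight when the hedge is good:*
$$\mathbb E(u_0^{\rm dual}-u_0)^+\le C\varepsilon+C\min\Big\{\log^2(1/\varepsilon)\,\|\varphi-\varphi^\varepsilon\|_{\rm Lip},\ \varepsilon^{-q-1}\|\varphi-\varphi^\varepsilon\|_{L^2(\nu)}\Big\}.$$

*(iii) Up to a factor $C\log(1/\delta)$, the algorithm uses at most $\varepsilon^{-2q-2}$ evaluations of $g$, $\varepsilon^{-2q-9}$ evaluations of $\varphi$, and $Kd^2\varepsilon^{-2q-9}$ arithmetic operations and Gaussian draws.*

**Proof.** (i) Define a random clock $\theta^*\in\mathcal D_h$ recursively. On $[ih,(i+1)h)$ its derivative is the first maximizer $a_i$ of $a\mapsto P_{ha}U_{i+1}(X^{\theta^*}_{ih})$. For deterministic $\theta\in\mathcal D_h$, the event that $\theta^*=\theta$ on $[0,(i+1)h]$ belongs to $\mathcal F_{\theta_{ih}}$. The increments of the $W^k$ after the times $\theta^k_{ih}$ are independent of this $\sigma$-field. So, given its own past, $X^{\theta^*}$ moves on the $i$-th step as a Brownian motion with drift $b(a_i)$ and covariance $\Sigma(a_i)$.

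It follows that
$$\Gamma:=g(X^{\theta^*}_1)-u_0^h=\sum_{i<n}\big(U_{i+1}(X^{\theta^*}_{(i+1)h})-U_i(X^{\theta^*}_{ih})\big)$$
is a sum of martingale differences. Conditionally, each is a $1$-Lipschitz function of a Gaussian vector whose covariance has norm at most $h$. Gaussian concentration gives $\mathbb Ee^{s\Gamma}\le e^{s^2/2}$ for all real $s$. Since $|\varphi|\le1$, the variable $I:=I_{nm}(\varphi,\theta^*)$ also satisfies $\mathbb Ee^{sI}\le e^{s^2/2}$.

Now $V^h(\varphi)-u_0^h\ge\Gamma-I$. By Cauchy-Schwarz, $\mathbb E\,e^{-s(V^h(\varphi)-u_0^h)}\le e^{2s^2}$ for $s\ge0$. By Chernoff's bound, the average of $S$ samples is below $u_0^h-\varepsilon$ with probability at most $e^{-S\varepsilon^2/8}\le\delta$. Finally, $u_0\le u_0^h+\varepsilon$ by Lemma 4.3.

(ii) We have $V^h(\varphi)\le V^h(\varphi^\varepsilon)+\max_\theta|I_{nm}(\varphi-\varphi^\varepsilon,\theta)|$. By Lemma 4.4, it suffices to prove
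$$\mathbb E\big(V^h(\varphi^\varepsilon)-u_0\big)^+\le C\varepsilon.\tag{4.4}$$
Write $w=u^{(\varepsilon)}$. By (4.1) and $\mathrm{Tr}\,\bar\Sigma\le1$, we have $|w-u|\le3\varepsilon$. The dynamic programming inequality $P_{sa}u(t+s,\cdot)\le u(t,\cdot)$ is preserved by convolution, and $w$ is smooth. Hence
$$\partial_tw+b(a)\cdot\partial_xw+\tfrac12\mathrm{Tr}(\Sigma(a)\partial^2_{xx}w)\le0\quad\text{for all }a\in A.$$
Itô's formula along each of the finitely many $\theta\in\mathcal D_h$ gives
$$g(X^\theta_1)-\int_0^1\varphi^\varepsilon(t,X^\theta_t)\cdot dM^\theta_t\le u_0+6\varepsilon\quad\text{almost surely}.$$
Let $\rho_e$ be the difference between the Itô integral of $\varphi^\varepsilon$ along the edge $e$ and the Riemann sum $c_{\varphi^\varepsilon}(e)$. Then
$$V^h(\varphi^\varepsilon)\le u_0+6\varepsilon+n\max_e|\rho_e|.\tag{4.5}$$

Differentiating $\zeta$ gives $|\partial_t\varphi^\varepsilon|\le C\varepsilon^{-2}$. Gaussian integration by parts gives, for $y\in\mathbb R^d$,
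$$\bar\Sigma^{1/2}\partial^2_{xx}w\;y=\frac1\varepsilon\int\zeta(s)\,\mathbb E\big[G\;y\cdot\partial_xu(t-\varepsilon^2s,x+\varepsilon\bar\Sigma^{1/2}G)\big]ds .$$
This vector has norm at most $|y|/\varepsilon$, because $|\mathbb E[G\xi]|\le\|\xi\|_{L^2}$ for real $\xi$. Since $\Sigma(a)\le2|A|\bar\Sigma$ and $\Sigma(a)\le\mathrm{Id}$, we get
$$\big|\Sigma(a)^{1/2}\big(\varphi^\varepsilon(t,x)-\varphi^\varepsilon(s,y)\big)\big|\le C\big(\varepsilon^{-1}|x-y|+\varepsilon^{-2}|t-s|\big).$$

Take $p=4(q+1)$. A centred Gaussian vector whose covariance has trace at most $\Delta$ has $L^p$ norm at most $\sqrt{p\Delta}$, in any dimension. As $\Delta\le\varepsilon^2$, the Burkholder-Davis-Gundy inequality yields
$$\|\rho_e\|_{L^p}\le C\sqrt h\,\frac{\sqrt\Delta}\varepsilon=\frac{Ch}{\varepsilon\sqrt m}\le Ch\,\varepsilon^{3/2}.$$
Since $N^{1/p}\le C\varepsilon^{-1/2}$, we obtain $n\,\mathbb E\max_e|\rho_e|\le C\varepsilon$. With (4.5) this proves (4.4).

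(iii) One sample uses at most $(n+1)^q$ values of $g$ and $Nm$ values of $\varphi$. Simulating the processes $\sigma_kW^k$ takes $O(Kd^2nm)$ operations. The weights and the recursion take $O(KdNm)$. Multiplying by $S$ gives the claim. ∎

**Remark 4.6.** If $u\in C^{1,2}$ and $\|\partial_xu\|_{\rm Lip}\le1/\varepsilon$, the same proof gives (ii) with the true gradient $\partial_xu$ in place of $\varphi^\varepsilon$. Part (i) needs no information on the quality or the regularity of $\varphi$, so the hedge may come from any heuristic.

### 4.2 Optimality of the cost

Fix a model, and write $u_0(g)$ for the value of the payoff $g$. Consider a randomized algorithm that may evaluate $g$ at adaptively chosen points. It also has free access to *advice* of any kind, such as a candidate hedge, control or value function. We call it an *$\varepsilon$-certifier* if its output $\hat u$ has the following two properties for every $1$-Lipschitz $g$:

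- for every advice, $\hat u\ge u_0(g)$ with probability at least $2/3$;
- for some advice, $\hat u\le u_0(g)+\varepsilon$ with probability at least $2/3$.

By Theorem 4.5 and Markov's inequality, our algorithm, run with accuracy $\varepsilon/C$ and $\delta=1/3$, is an $\varepsilon$-certifier.

**Theorem 4.7.** *(i) For every $q$ there is a model with $q$ uncertain parameters and $d=3q$, satisfying Assumption 4.1, in which every $\varepsilon$-certifier makes on some input at least $c_q\,\varepsilon^{-2q}$ evaluations of $g$ on average, for all small $\varepsilon$.*

*(ii) Consider $d$ uncorrelated assets, each with its own volatility in $[\underline\sigma,\overline\sigma]$, where $0\le\underline\sigma<\overline\sigma\le1$. Let $Y$ be the vector of log-prices divided by $\sqrt d$, with $x_0=0$, and let $\gamma:=(\overline\sigma^2-\underline\sigma^2)/16$. For large $d$, every $\gamma/2$-certifier makes on some input at least $\frac14e^{\gamma^2d/2}$ evaluations of $g$ on average.*

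**Proof.** Suppose there is a random $1$-Lipschitz payoff $g$ such that
$$\mathbb P[u_0(g)>\varepsilon]\ge\tfrac9{10}\qquad\text{and}\qquad\mathbb P[g(x)\ne0]\le p\quad\text{for every }x.\tag{4.6}$$
Run the certifier on the payoff $0$ with advice that is good for this payoff, and let $\bar N$ be its expected number of evaluations. Its output exceeds $\varepsilon$ with probability at most $1/3$. Now run it on an independent $g$, with the same advice and the same random choices. By the first property, its output exceeds $\varepsilon$ with probability at least $\frac9{10}\cdot\frac23=\frac35$.

The two runs coincide unless $g$ is non-zero at a point queried in the first run. This has probability at most $\bar Np$. Hence $\bar Np\ge\frac35-\frac13>\frac14$. It remains to construct $g$.

(i) Split $x\in\mathbb R^{3q}$ into blocks $x^{(1)},\dots,x^{(q)}\in\mathbb R^3$. Let $A=\{0,1\}^q$, let $\sigma_k$ be $(3q)^{-1/2}$ times the projection onto the $k$-th block, and let $b_k=-\frac12\mathrm{diag}\,\Sigma_k$. At full speed, each block is a three-dimensional Brownian motion with drift.

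By the Kesten-Spitzer-Whitman theorem [LG, Chapter VI], the volume of the $r$-neighbourhood of a three-dimensional Brownian path on $[0,1]$, divided by $r$, converges in probability to a positive constant as $r\to0$. By the Cameron-Martin theorem, the same holds with a constant drift. So we can fix $\Lambda=\Lambda(q)$ such that, for all small $r$, a block comes within distance $r$ of an independent Poisson point process of intensity $\Lambda/r$ with probability at least $1-1/(20q)$.

Let $\Pi_1,\dots,\Pi_q$ be independent copies of this point process. Take $r=4\varepsilon$ and
$$g(x):=\Big(2r-\max_{k\le q}\mathrm{dist}(x^{(k)},\Pi_k)\Big)^+ .$$
Given the $\Pi_k$, run each clock until its block comes within distance $r$ of $\Pi_k$, and then stop it. The payoff is at least $r$ with overall probability at least $19/20$. By Markov's inequality, $u_0(g)\ge r/2>\varepsilon$ with probability at least $9/10$. For fixed $x$,
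$$\mathbb P[g(x)\ne0]\le\Big(\frac\Lambda r\cdot\frac{4\pi}3(2r)^3\Big)^q=C_q\,\varepsilon^{2q}.$$
This is (4.6).

(ii) Let $s_1,\dots,s_d$ be independent uniform signs, and put
$$g(x):=\frac12\Big(-\frac1{\sqrt d}\sum_is_ix_i-\gamma|x|\Big)^+ .$$
This function is $1$-Lipschitz, and Hoeffding's inequality gives $\mathbb P[g(x)\ne0]\le e^{-\gamma^2d/2}$. Give the $i$-th asset the constant volatility $v_i=\overline\sigma$ if $s_i=1$, and $v_i=\underline\sigma$ otherwise. Then $Y^i_1=d^{-1/2}(v_iB^i_1-v_i^2/2)$ and $\mathbb E|Y_1|\le2$, so
$$u_0(g)\ge\frac12\Big(\frac1{2d}\sum_is_iv_i^2-2\gamma\Big).$$
By the law of large numbers, the right side tends to $\gamma$ in probability. So (4.6) holds with $\varepsilon=\gamma/2$ for large $d$. ∎

**Remark 4.8.** Over all normalized models with $q$ uncertain parameters, certifying an upper bound to accuracy $\varepsilon$ therefore takes $\varepsilon^{-2q-O(1)}$ function evaluations, where the $O(1)$ lies between $0$ and $9$. The exponent is set by the number of uncertain parameters and does not depend on the number of assets. Whether a good hedge can also be found in polynomial time for fixed $q$ is not settled here.
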